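# The existence domain of solitons at the interface between uniform and periodic saturable media

Claude

*Autonomous unpublished manuscript*

**Abstract:** We study the saturable nonlinear Schrödinger equation at the edge of a periodic lattice and find the exact saturation threshold for solitons. In a defocusing medium the result holds for every nonconstant lattice and every gap. In a focusing medium it holds for the cosine lattice of Levko's model. There is no soliton above the threshold. Below it solitons exist, except possibly at isolated values of the saturation parameter. No smallness or nondegeneracy is assumed.

## Introduction

The edge of an optical lattice can guide a nonlinear beam whose propagation constant lies in a spectral gap. Kartashov, Vysloukh and Torner found such surface gap solitons numerically in a Kerr medium [1]. Levko added saturation and computed profiles for a few parameter values [2]. Related computations show that saturation cuts off individual soliton branches [3].

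Rigorous results cover less. In [4] a nondegenerate lattice soliton is continued to a small jump of the nonlinearity. In [5, 6] ground states are obtained for power nonlinearities in the semi-infinite gap, under an energy inequality. Explicit solutions are known for special layered media [7].

In an infinite lattice, gap solitons are known to exist for power and asymptotically linear nonlinearities [8–10]. To carry them over to a truncated lattice, or to glue them together, one must exclude a continuous family of solitons sliding along the lattice. This is usually a hypothesis [11–13]. It has been verified perturbatively, for generic coefficients [14], and by computer at particular parameters [15].

In this letter we exclude sliding for a given lattice, apart from isolated saturation values, and deduce the existence domain. The idea is to continue a sliding family analytically to large *negative* saturation. There the nonlinearity becomes a hard wall and the family cannot exist.

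## Model

The beam obeys

$$iq_y+\tfrac12q_{xx}+\sigma\frac{|q|^2q}{1+S|q|^2}=-R(x)q,\qquad S>0,\tag{1}$$

with $\sigma=1$ (focusing) or $\sigma=-1$ (defocusing). Here $R=0$ for $x<0$ and $R=R_L$ for $x>0$, where $R_L$ is real, periodic, piecewise continuous and not almost everywhere constant. The model of [2] has $\sigma=1$ and

$$R_L(x)=-\tfrac p4(1-\cos\Omega x),\qquad p>0.\tag{2}$$

A *soliton* is a solution $q=f(x)e^{i\omega y}$ with $0\ne f\in H^1(\mathbb R)$. A Bloch factor can be absorbed in $f$. The real and imaginary parts of $f$ solve the same linear equation and have zero Wronskian, so $f$ is real up to a constant phase. Put $u(x)=f(x/\sqrt2)$, $V(x)=-R(x/\sqrt2)$ and $\lambda=-\omega$. Then

$$-u''+Vu-\lambda u=\sigma N(u),\qquad N(u)=g(u)u,\qquad g(u)=\frac{u^2}{1+Su^2}.\tag{3}$$

The *lattice equation* is (3) with $V$ replaced by $V_L(x)=-R_L(x/\sqrt2)$ on the whole line. We also use

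$$F(u)=\int_0^uN(w)\,dw,\qquad h(u)=\tfrac12uN(u)-F(u)=\int_0^u\frac{w^3\,dw}{(1+Sw^2)^2}.$$

Let $H=-\partial_x^2+V$ and $H_L=-\partial_x^2+V_L$. The essential spectrum of $H$ is $[0,\infty)\cup\operatorname{spec}H_L$. Define

$$I=\text{the open interval with endpoints }\lambda\text{ and }\lambda+\sigma/S.$$

For $\lambda$ in a gap of $H_L$, let $S_L(\lambda)$ be the reciprocal of the distance to the nearest band above $\lambda$ if $\sigma=1$, or below $\lambda$ if $\sigma=-1$. Set $S_L=0$ if there is no such band. Thus $I$ meets $\operatorname{spec}H_L$ exactly when $S<S_L$.

Let $T$ be twice the period of $V_L$. In a gap, $H_L\psi=\lambda\psi$ has real Floquet solutions with

$$\psi_\pm(x+T)=\Lambda^{\pm1}\psi_\pm(x),\qquad \Lambda=e^{\kappa T}>1,\qquad \psi_+'\psi_--\psi_+\psi_-'=1.$$

The product $G=\psi_+\psi_-$ is the diagonal of the Green function of $H_L-\lambda$.

## Results and discussion

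We call a subset of an open interval *discrete* if it has no accumulation point in that interval.

**Theorem 1.** *Let $\omega>0$ and $\lambda=-\omega\notin\operatorname{spec}H_L$.*

*(a) If $I$ misses $\operatorname{spec}H$, there is no soliton.*

*(b) Suppose that $\sigma=-1$, or that $\lambda$ lies in the semi-infinite gap. Then there are infinitely many solitons for every $S\in(0,S_L)$ outside a discrete set. For $\sigma=1$ and a finite gap $(\alpha,\beta)$ with $V_L\neq\beta$ a.e., the same holds for all $\lambda$ outside a discrete subset of the gap.*

*(c) If $\lambda\notin\operatorname{spec}H$, and $I$ contains an eigenvalue of $H$ but misses the essential spectrum, there is a soliton.*

*(d) There is a soliton, with no exceptional values, whenever $S<S_L$, $\lambda+\sigma/S\le0$ and*

$$\sigma\,\big(\sqrt\omega\,\psi_-(0)-\psi_-'(0)\big)\big(\psi_+'(0)-\sqrt\omega\,\psi_+(0)\big)>0.\tag{4}$$

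Part (b) is the main point. Part (a) is elementary, and (c) is a compactness result of a known type (compare [16]). We include both because they are needed for the exact thresholds.

**Theorem 2.**

*(i) Let $\sigma=-1$, $\omega>0$ and $-\omega\notin\operatorname{spec}H$, for any lattice. Let $\Delta\in(0,\infty]$ be the distance from $-\omega$ to the part of $\operatorname{spec}H$ below it. There is no soliton for $S\ge1/\Delta$. There is one for every $S<1/\Delta$ outside a discrete subset of $(0,S_L)$.*

*(ii) Let $\sigma=1$, let the lattice be (2), and let $E_0=\min\operatorname{spec}H_L$. A soliton can exist only if*

$$0<\omega<\frac1S-E_0.\tag{5}$$

*Conversely, for every $\omega>0$ there are infinitely many solitons for all $S\in(0,1/(\omega+E_0))$ outside a discrete set.*

### Two preliminary lemmas

In the proofs we also allow $S\le0$. Solutions are then required to satisfy $1+Su^2>0$.

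**Lemma 1.** *Let $u$ solve (3), with any bounded potential, on a half-line where $\int h(u)<\infty$. Then $(u,u')\to0$ at infinity. If $S>0$, a bound for $\int h(u)$ on a unit interval also gives a bound for $(u,u')$ there.*

*Proof.* For $S>0$ we have $|u''|\le C|u|$. By Taylor's formula there is $c>0$ such that $|u|\ge c|(u,u')(x)|$ on a subset of measure $c$ of any unit interval containing $x$. Both claims follow, since $h$ increases to infinity with $|u|$.

For $S\le0$ the ratio $N(u)/u^3$ is nondecreasing in $|u|$, so $h\ge uN/4\ge u^4/4$. Also $|N(u)|\le N(\eta)+uN(u)/\eta$ for small $\eta>0$. Hence $\int_x^{x+1}(|u|+|u''|)\to0$, and so $(u,u')\to0$. ∎

The next lemma uses the dual variational method and periodic approximation, as in [8, 9]. For its first statement compare [10].

**Lemma 2.** *For $0<S<S_L$ the lattice equation has a soliton. Moreover, Theorem 1(a) and (c) hold.*

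*Proof.* We start with (a). Since $|g(u)-\frac1{2S}|<\frac1{2S}$ wherever $u\ne0$, a soliton satisfies

$$\big\|(H-\lambda-\tfrac\sigma{2S})u\big\|_2<\tfrac1{2S}\|u\|_2.\tag{6}$$

By the spectral theorem, $I$ meets $\operatorname{spec}H$. This argument applies to any bounded potential, also when the nonlinearity acts only on a half-line.

Now let $X$ have finite measure and let $K$ be compact and self-adjoint on $L^2(X)$. Put

$$F^*(v)=\int_0^vN^{-1},\qquad J(v)=\int_XF^*(v)-\tfrac12\langle Kv,v\rangle,\qquad Q(v)=\langle Kv,v\rangle-S\|v\|^2.$$

The function $F^*$ is convex, and $F^*(v)-Sv^2/2$ increases logarithmically to infinity. The ratio $N^{-1}(v)/v$ decreases strictly from $\infty$ to $S$ as $|v|$ grows. Therefore, for $v\neq0$, $J(tv)\to\infty$ as $t\to\infty$ if $Q(v)\le0$. If $Q(v)>0$, then $J$ has a unique maximum on the ray through $v$, depending continuously on $v$. At such a maximum, with $u=N^{-1}(v)$,

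$$\langle Kv,v\rangle=\int uv\ge\max\Big(S\|v\|^2,\int|v|^{4/3}\Big),\qquad J(v)=\int h(u).\tag{7}$$

Assume $Q(v_0)>0$ for some $v_0$. Let $c$ be the infimum of $J$ over the ray maxima and let $v_j$ be a minimizing sequence. By (7) and compactness of $K$, a subsequence of $v_j/\|v_j\|$ has a nonzero weak limit. If $\|v_j\|$ tended to $0$ or to $\infty$, (7) would give $v_j/\|v_j\|\to0$ in measure, which is impossible.

So we may assume $v_j\rightharpoonup v\ne0$. Weak lower semicontinuity gives $J(tv)\le c$ for all $t>0$. After rescaling, $v$ is a ray maximum with $J(v)=c$. For any $\xi$, let $t_\varepsilon(v+\varepsilon\xi)$ be the neighbouring ray maximum. Then $J(t_\varepsilon(v+\varepsilon\xi))\ge c\ge J(t_\varepsilon v)$ and $t_\varepsilon\to1$. Hence $J'(v)=0$, that is,

$$u=KN(u),\qquad\int_Xh(u)\le\max_{t>0}J(tv_0),\qquad\sup_Xu^2\ge1/\|K\|.\tag{8}$$

The last inequality follows from $|N(u)|\le|u|^3$.

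For the lattice equation, take $X$ to be the circle of length $nT$ and $K=\sigma(H_L-\lambda)^{-1}$. The norms $\|K\|$ are bounded in $n$. The function $E\mapsto\sigma(E-\lambda)-S(E-\lambda)^2$ is positive exactly on $I$. Since $I$ meets the spectrum, some $\phi\in C_c^\infty(\mathbb R)$ satisfies

$$\sigma\langle(H_L-\lambda)\phi,\phi\rangle>S\|(H_L-\lambda)\phi\|^2.$$

With $v_0=\sigma(H_L-\lambda)\phi$, the bounds (8) are uniform for large $n$. Translate a maximum point of $|u_n|$ into $[0,T]$ by a multiple of $T$. By Lemma 1 and Fatou's lemma, a subsequence converges locally to a nonzero decaying solution. Its decay is exponential because $\lambda$ lies in a gap.

For (c), use $X=[-n,n]$ and the compression of $\sigma(H-\lambda)^{-1}$ to $X$. This gives solutions of (3) with the nonlinearity restricted to $X$. If their maximum points in $X$ stay bounded, we obtain a soliton as before. Otherwise their translates converge to a nonzero decaying solution for $H_L$ or for $-\partial_x^2$, with the nonlinearity acting on the line or on a half-line. Then (6) makes $I$ meet the essential spectrum of $H$, contrary to the hypothesis. ∎

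### Sliding and crossing

Until the proof of Theorem 1 we consider only the lattice equation, with $\lambda$ in a gap. Let $P$ map $(u,u')(0)$ to $(u,u')(T)$. This map is odd and analytic, it preserves the signed area enclosed by closed curves, and it has a saddle at the origin.

By the analytic stable manifold theorem, the solutions decaying at $-\infty$ and at $+\infty$ form families

$$U(x;t)\sim t\psi_+(x),\qquad Y(x;s)\sim s\psi_-(x).$$

They are odd in $t$ and $s$, and jointly analytic in these variables and $(\lambda,S)$ wherever they exist. They satisfy

$$U(x+T;t)=U(x;\Lambda t),\qquad Y(x+T;s)=Y(x;s/\Lambda).\tag{9}$$

Their Cauchy data $z_u(t)$ and $z_s(s)$ at $x=0$ are injective immersions, which trace the separatrices $W^u$ and $W^s$.

We call $(\lambda,S)$ *sliding* if $U(\cdot\,;t)=Y(\cdot\,;s(t))$ on $\mathbb R$ for all $t>0$, with $s(t)$ continuous. Near an intersection $z_u(t_0)=z_s(s_0)\neq0$, let $d(t,\lambda,S)$ be the signed distance from $z_u(t)$ to the arc of $W^s$ with $s$ near $s_0$. Both $d$ and the parameter of the foot point are analytic. The intersection is a *crossing* if $d$ changes sign at $t_0$.

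The area arguments in the next lemma go back to Poincaré.

**Lemma 3.**

*(i) Suppose that all $U(\cdot\,;t)$ are global. If $z_u(t)=z_s(s)$ for infinitely many pairs $(t,s)$ in a compact subset of $(0,\infty)\times\mathbb R$, the parameter is sliding.*

*(ii) On any line in the $(\lambda,S)$-plane, each sliding point is either isolated or interior in the set of sliding points. In the second case $s(t)$ depends analytically on the point.*

*(iii) If $0<S<S_L$ and the parameter is not sliding, there is a crossing. The sliding set is relatively closed in $\{0<S<S_L(\lambda)\}$.*

*Proof.* (i) At an accumulation point $(t_0,s_0)$, the analytic function $d(t)$ vanishes identically. Take the maximal open interval around $t_0$ on which $U(\cdot\,;t)=Y(\cdot\,;s(t))$ with $s$ continuous. There $s$ is nonzero and injective, hence monotone.

Suppose the interval has an endpoint $t_*\in(0,\infty)$. If $s$ is bounded near $t_*$, the accumulation argument extends the interval. Otherwise $s$ takes the values $\Lambda^ks_0$ at points tending to $t_*$. By (9) these points are $\Lambda^{-k}t_0$, which tend to $0$. So the interval is $(0,\infty)$.

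(ii) Near a sliding parameter, a single function $d$ is defined for all $t$ near $[1,\Lambda]$. We claim that it has a zero in $[1,\Lambda]$. Form a closed curve $\ell$ from $z_u([0,1])$, the short normal segment $\nu$ from $z_u(1)$ to $W^s$, and the arc of $W^s$ back to the origin. If $d$ had no zero, $P\ell-\ell$ would be a thin Jordan quadrilateral with sides $z_u([1,\Lambda])$, $P\nu$, an arc of $W^s$, and $\nu$. But it must enclose zero area, a contradiction.

If the nearby parameter is sliding, then $d$ vanishes near this zero, and hence identically in $t$. Conversely, $d\equiv0$ implies sliding by (9). So the sliding set is locally the common zero set of the analytic functions $d(t,\cdot,\cdot)$. This proves (ii).

(iii) Lemma 2 gives an intersection $z_u(t_0)=z_s(s_0)$ with $t_0>0$. Let $c_u=z_u([t_0,\Lambda t_0])$, and let $c_s$ be the arc of $W^s$ with the same endpoints. If $\ell$ runs along $W^u$ from the origin to $z_u(t_0)$ and returns along $W^s$, then $c_u-c_s=P\ell-\ell$. So $c_u-c_s$ encloses zero signed area.

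By (i) the two arcs meet in finitely many points. If none were a crossing, arbitrarily small local deformations at the interior contacts would turn $c_u-c_s$ into a Jordan curve. Its winding number would then have one sign and would not vanish identically. This contradicts the zero area.

Finally, a sign change of $d$ persists under small changes of the parameters, and it excludes sliding. ∎

### Continuation to negative saturation

**Lemma 4.** *Fix $\lambda$. If a sliding value $S_0$ is not isolated, then every $S\le S_0$ is sliding.*

*Proof.* By Lemma 3(ii), $S_0$ lies in a maximal open interval of sliding values. Suppose that its left endpoint $S_1$ is finite. Fix $t>0$. On this interval $U=U(\cdot\,;t)$ is a $C^1$ curve in $H^1(\mathbb R)$, since (9) controls the tails. It consists of critical points of the action, whose value is

$$\mathcal A(S)=\int\Big[\tfrac\sigma2\big(U'^2+(V_L-\lambda)U^2\big)-F(U)\Big]dx=\int h(U)\,dx.$$

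Therefore

$$\mathcal A'(S)=-\int(\partial_SF)(U)\,dx\ge0,\tag{10}$$

and the action stays bounded as $S\downarrow S_1$.

Next we check that $U$ is global at $S_1$. Let $M=\sup|V_L-\lambda|$.

- If $S_1>0$, then $N$ is globally Lipschitz.
- If $\sigma=1$, the energy $e=\frac12(u'^2+u^2)+F(u)$ obeys $|e'|\le(M+1)e$. For $S_1<0$ we have $F\to\infty$ as $1+S_1u^2\to0$, so this boundary is never reached.
- If $\sigma=-1$ and $S_1\le0$, apply $U''=(V_L-\lambda+g(U))U$ near a maximum of $|U|$. It gives $g(U)\le M$ for $S_1<S\le S_0$. This bound passes to $S_1$ and keeps $U$ in a compact part of $\{1+S_1u^2>0\}$.

By (10) and Fatou's lemma, $\int h(U)<\infty$ at $S_1$. Lemma 1 now gives $U(\cdot\,;t)=Y(\cdot\,;s(t))$ for every $t>0$. Since $[1,2]$ is uncountable, $s$ is bounded on an infinite subset of it. By Lemma 3(i), $S_1$ is sliding. By Lemma 3(ii) it is then an interior point, a contradiction. ∎

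Write a solution as $(u,u')=A(\psi_+,\psi_+')+B(\psi_-,\psi_-')$, so that

$$A=u'\psi_--u\psi_-',\qquad B=u\psi_+'-u'\psi_+.$$

**Lemma 5.** *At a sliding parameter, $A\ge0$ and $\sigma B\ge0$ along every $U(\cdot\,;t)$ with $t>0$.*

*Proof.* Let $\theta(x,t)$ be the continuous argument of $A+iB$ with $\theta(-\infty,t)=0$. From $A'=-\sigma N\psi_-$ and $B'=\sigma N\psi_+$ we get

$$\sigma\,\partial_x\theta=\frac{UN(U)}{A^2+B^2}\ge0.$$

Fix $t_0>0$. As $x\to\infty$ we have $A\to0$ and $B\to s(t_0)\ne0$. So $\sigma\theta(\infty,t_0)=\pi/2+k\pi$ for an integer $k\ge0$, and we must show that $k=0$.

The angle $\theta(0,t)$ tends to $0$ as $t\to0$. As $t\to\infty$ it has a limit in $\pi/2+\pi\mathbb Z$, because $s(t)\to0$. By (9), $\theta(0,\Lambda^nt_0)$ and $\theta(nT,t_0)$ differ by less than $\pi/2$. The limit is therefore $\theta(\infty,t_0)$.

In the half-plane of polar coordinates $(r,\sigma\theta)$, the curve $z_u(t)$, $t>0$, thus joins the boundary points $0$ and $\pi/2+k\pi$. Its translate by $\pi$ represents $z_u(-t)$. If $k\ge1$, the endpoints of the two curves interlace, so the curves meet. This contradicts the injectivity of $z_u$. ∎

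### The hard-wall limit

Put

$$m=\frac{\psi_+'}{\psi_+}=\frac{1+G'}{2G}.\tag{11}$$

Call $x_0$ a *contact point* if $m(x_0)>0$ and $|\psi_+(x)|<|\psi_+(x_0)|$ for all $x<x_0$. The set $\mathcal C$ of contact points is open and $T$-periodic. By Sard's theorem, almost every positive level of $|\psi_+|$ is first reached at a contact point. Hence

$$\int_{\mathcal C\cap[0,T]}m\,dx=\kappa T.\tag{12}$$

The next lemma uses the familiar approximation of a steep potential by elastic reflection (see, for example, [17]).

**Lemma 6.** *Suppose that $\sigma=-1$, or that $\sigma=1$ and $G'(x_0)>0$ at some contact point. Then, for this $\lambda$, every sliding value of $S$ is isolated.*

*Proof.* Otherwise all sufficiently negative $S$ are sliding, by Lemma 4. Take a contact point $x_0$, with $G'(x_0)>0$ if $\sigma=1$. Choose the common sign of $\psi_\pm$ so that $\tau=1/\psi_+(x_0)>0$, and put $m_0=m(x_0)$.

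Let $\varepsilon=1/|S|$ and $w=\varepsilon^{-1/2}U(\cdot\,;\tau\varepsilon^{1/2})$. Then

$$w''=(V_L-\lambda)w-\sigma\varepsilon\frac{w^3}{1-w^2},\qquad|w|<1.\tag{13}$$

Away from $|w|=1$ this is a regular perturbation of the linear equation. So, as $\varepsilon\to0$, $w\to\tau\psi_+$ in $C^1$ on $(-\infty,x_0-\eta]$ for every $\eta>0$.

*Defocusing case.* The bound $g(U)\le M$ from the proof of Lemma 4 gives $|w''|\le2M$. A subsequence therefore converges in $C^1$ near $x_0$. The limit is at most $1$, yet it has value $1$ and slope $m_0>0$ at $x_0$. This is impossible.

*Focusing case.* Below, $o(1)$ refers to letting first $\varepsilon\to0$ and then $\delta\to0$. The solution enters the layer $w\ge1-\delta$ at $x_0+o(1)$ with slope $m_0+o(1)$. On each monotone piece in this layer, the energy

$$\tfrac12w'^2-\tfrac\varepsilon2\big(w^2+\log(1-w^2)\big)$$

changes by at most $M\delta$. Its second term is $O(\varepsilon|\log\varepsilon|)$ for $w\le1-\varepsilon^2$. So $w$ rises to $1-\varepsilon^2$ with speed $m_0+o(1)$.

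Above that level $w''\le-c/\varepsilon$, so $w$ turns once and returns within a distance $O(\varepsilon)$. By the same energy estimate, it leaves the layer at $x_0+o(1)$ with slope $-m_0+o(1)$. At the exit point

$$\varepsilon^{-1/2}A=w'\psi_--w\psi_-'=-\tau G'(x_0)+o(1)<0.$$

This contradicts Lemma 5. ∎

**Lemma 7.** *A contact point with $G'>0$ exists for every $\lambda$ in the semi-infinite gap. In a finite gap $(\alpha,\beta)$ with $V_L\ne\beta$ a.e., one exists for all $\lambda$ close to $\beta$.*

*Proof.* In the semi-infinite gap $G>0$. It is not constant, since otherwise $m$ and $V_L=\lambda+m'+m^2$ would be constant. Choose a global maximum $x_*$ of $G$ such that $G<G(x_*)$ immediately to its left. By (11), $m(x_*)>0$ and

$$\frac{\psi_+(x)^2}{\psi_+(x_*)^2}=\frac{G(x)}{G(x_*)}\exp\Big(-\int_x^{x_*}\frac{d\xi}{G(\xi)}\Big)<1\qquad(x<x_*).$$

So $x_*$ lies in the open set $\mathcal C$, and there are points arbitrarily close to it with $G'>0$.

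In a finite gap let $\lambda\uparrow\beta$, so that $\kappa\to0$. Let $\varphi$ be the $T$-periodic solution at $\beta$. At the edge of an open gap the Floquet solutions are analytic in $\kappa$. Hence, up to constant factors, $e^{\mp\kappa x}\psi_\pm=\varphi+O(\kappa)$ in $C^1$. On $\mathcal C$ it follows that

$$|\varphi|\ge\max|\varphi|-O(\kappa),\qquad\frac1G=\frac{\psi_+'}{\psi_+}-\frac{\psi_-'}{\psi_-}=O(\kappa).$$

The diagonal Green function increases with $\lambda$, so it is bounded below in this limit. Thus $G\ge c/\kappa$ on $\mathcal C$.

The set where $|\varphi|$ is maximal has measure zero, because $\varphi''=0$, and hence $V_L=\beta$, almost everywhere on it. So the measure of $\mathcal C\cap[0,T]$ tends to zero, and (12) gives $\sup_{\mathcal C}m/\kappa\to\infty$. Therefore $G'=2mG-1>0$ at some contact point. ∎

### Return to the interface

*Proof of Theorem 1(b).* For $\sigma=-1$, and in the semi-infinite gap, Lemmas 3(iii), 6 and 7 show that the sliding values form a discrete subset of $(0,S_L)$.

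For $\sigma=1$ in a finite gap, this holds at some $\lambda_1$ near $\beta$. By Lemma 3, each horizontal or vertical section of $\{0<S<S_L(\lambda)\}$ over the gap is either entirely sliding or has only a discrete set of sliding points. Suppose that the values of $\lambda$ with an entirely sliding section accumulated inside the gap. Then the sections with small fixed $S$ would be entirely sliding. So $(\lambda_1,S)$ would be sliding for all small $S>0$, which is false.

It remains to show that a crossing yields infinitely many solitons. We use a topological form of Palis's inclination lemma. Let $\Gamma$ consist of the Cauchy data at $x=0$ of the solutions in the uniform medium that decay at $-\infty$. Since $\omega>0$, it is an injectively immersed analytic curve through the origin. Real solitons correspond to the nonzero points of $\Gamma\cap W^s$.

Use the odd analytic chart $(a,b)\mapsto z_u(a)+z_s(b)$ in a small box $|a|,|b|\le r$. There $P^{-1}$ preserves the signs of $a$ and $b$, contracts $|a|$ by a factor at most $\mu<1$, and expands $|b|$ by a factor at least $1/\mu$. Iterate the crossing backwards to the positive $a$-axis. Take a short arc of $W^s$ through it, with ends on opposite sides of the axis. For large $n$, its $n$-th preimage contains an arc $\gamma_n\subset W^s$ that joins the top and bottom of the box within $0<a\le r\mu^n$.

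Let $\zeta\in\Gamma\cap W^s$, and choose $j$ so that $P^j\zeta$ lies on the $b$-axis inside the box. Apply $P^j$ to an arbitrarily short arc of $\Gamma$ ending at $\zeta$. By analyticity, the image either lies in the $b$-axis or meets it only at $P^j\zeta$. In the first case it lies in $W^s$. In the second it meets $\gamma_n$ or $-\gamma_n$ for all large $n$. Thus $\Gamma\cap W^s$ has no isolated points. It contains the origin, so it is infinite. ∎

*Proof of Theorem 1(d).* By Lemma 3(iii) and the preceding argument, we may assume that the parameter is sliding. The curve $z_u(t)$, $t>0$, together with the origin is then a Jordan curve. By Lemma 5 it lies in the quadrant $A\ge0$, $\sigma B\ge0$, and it is tangent to both sides at the origin.

Since $\lambda+\sigma/S\le0$, the curve $\Gamma$ is the unbounded graph

$$u'=u\sqrt{\omega-2\sigma F(u)/u^2}.$$

Condition (4) says that its tangent vector $(1,\sqrt\omega)$ has $\sigma AB>0$. One half of $\Gamma$ therefore starts inside the Jordan curve. It must leave through a nonzero point of $W^s$. ∎

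*Proof of Theorem 2.* In (i) we have $I\subset(-\infty,0)$. Apply Theorem 1(a) for $S\ge1/\Delta$, part (c) for $S_L\le S<1/\Delta$, and part (b) for $S<S_L$.

In (ii) we have $E_0>0$. Every $\omega>0$ therefore lies in the semi-infinite gap, with $S_L=1/(\omega+E_0)$, and Theorem 1(b) gives existence. If $\omega\le0$, the identity $u'^2+\lambda u^2+2F(u)=0$ on $x<0$ forces $u=0$.

Finally, suppose that $u$ is a soliton and $\lambda+1/S\le E_0$. Let $\varphi>0$ be the periodic solution at $E_0$ and put $\rho=u/\varphi$. For $x>0$,

$$(\varphi^2\rho\rho')'=\varphi^2\rho'^2+\big(E_0-\lambda-g(u)\big)\varphi^2\rho^2>0.$$

Since $\varphi^2\rho\rho'\to0$ at $+\infty$, the function $\rho^2$ is strictly decreasing. In each lattice cell, $V'\varphi^2$ is positive on the first half and odd about the midpoint. Hence $\int_0^\infty V'u^2>0$. But $V$ is Lipschitz on $\mathbb R$, and multiplying (3) by $u'$ and integrating gives $\int_0^\infty V'u^2=0$. This is a contradiction. ∎

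### Discussion

For the lattice (2), integration by parts gives

$$\tfrac p4\int f^2\cos\Omega x\,dx\le\tfrac12\int f'^2dx+\frac{p^2}{8\Omega^2}\int f^2dx,$$

so $E_0\ge p/4-p^2/(8\Omega^2)$. The values $p=2.5$, $\Omega=4$, $S=5$ are among those considered in [2]. They give $E_0>0.57>1/S$, so by (5) this medium has no soliton at any $\omega$.

As in [5], we count every localized solution of the interface problem, whether or not it peaks in the first channel. Our thresholds therefore concern all branches together, while a single numerically continued branch may end earlier. In the crossing case, each soliton is accompanied by infinitely many others with nearly the same nonzero Cauchy data at the interface.

We do not know whether exceptional values of $S$ actually occur, and we have not studied stability. For a general focusing lattice, Theorem 1 does not decide the case in which $I$ meets $[0,\infty)$ but misses $\operatorname{spec}H_L$. Theorem 2(ii) decides it for the lattice (2).
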